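# Sharp conditions for the efficiency of reparametrized profile likelihood in semi-parametric multisample models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirose and Lee (*Bernoulli* **18** (2012) 586–605) gave sufficient conditions under which the efficient score of a multisample model can be read off from a finite-dimensional reparametrization. We replace them by one necessary and sufficient condition. We then study the Scott–Wild estimator itself, in a class of models that contains all their examples and in which the new parameter may be infinite-dimensional. Its efficiency is governed by the integrability of one density ratio $r$. Under classical parametric regularity conditions it is efficient if $r\in L_2$, and no weaker integrability condition suffices. If the scores have all moments under the joint and product laws, and covariates are observed with probability at least $1/2$, the critical exponent is $3/2$.

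## 1. Introduction

Scott and Wild [13, 14] fit regression models to response-selective samples by maximizing the likelihood over covariate distributions carried by the observed values. They simplify the computation by rewriting the profile likelihood with an auxiliary parameter $q$. When the incomplete units fall into finitely many strata, $q$ is finite-dimensional. Efficiency was then established by Breslow, McNeney and Wellner [2], Lee [7], and Lee and Hirose [8]; Gilbert [3] treats biased sampling.

Hirose and Lee [6, Theorem 3.1] extracted a general statement. They assume that a least favorable submodel is given, and that it has a finite-dimensional reparametrization which is normalized, is stationary in $q$, and has a non-singular score covariance. They conclude that the efficient score is a residual of the centered scores in the reparametrized model. The passage from the score to the estimator is left to unspecified regularity conditions.

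If a continuous response is recorded for the incomplete units, $q$ is a function. This case has been studied through empirical processes by Zhang and Rockette [18] and Song, Zhou and Kosorok [15], through a von Mises expansion by Yang and Kim [17], and through differentiability of a contraction by Hirose [5]. We know of no earlier result that identifies how weak the assumptions can be.

One would like the estimator to be efficient in every regular model. We show that this is true when the incomplete units fall into finitely many strata and false in general, and we find the critical integrability exponents. Our conditions involve no smoothness in the observations, no compact support, and no Donsker or no-bias condition.

Let $\mathcal X$ be a measurable space. Let $(\mathcal Y,\mu)$ be a $\sigma$-finite measure space with two partitions, $\mathcal Y=\mathcal Y_1\cup\dots\cup\mathcal Y_S=\mathcal C\cup\mathcal M$. Let $k(y,x;\theta)\ge0$ be a known kernel, with $\theta\in\mathbb R^m$, and put $Q_s(x;\theta)=\int_{\mathcal Y_s}k\,d\mu$. There are $S$ independent samples. Sample $s$ consists of $n_s$ i.i.d. pairs $(Y,X)$ with law
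$$
k(y,x;\theta)1_{\mathcal Y_s}(y)\,\mu(dy)\,G(dx)\Big/\int Q_s(\cdot\,;\theta)\,dG, \tag{1.1}
$$
where $G$ is unknown. We always observe $Y$, and we observe $X$ only when $\delta=1_{\mathcal C}(Y)$ equals one. The true parameter is $(\theta_0,G_0)$. With $n=\sum n_s$, each $w_s=n_s/n$ has a positive limit.

Let $V$ index the complete units and $U$ the incomplete ones. The log-likelihood for masses $g_i>0$ at the points $X_i$, $i\in V$, is
$$
\ell_n(\theta,g)=\sum_{i\in V}\log\{k(Y_i,X_i;\theta)g_i\}+\sum_{j\in U}\log\sum_{i\in V}g_ik(Y_j,X_i;\theta)-\sum_s n_s\log\sum_{i\in V}g_iQ_s(X_i;\theta).
$$

Section 2 sharpens the theorem of [6] and introduces the reparametrization. Section 3 contains the main results, and Section 4 shows that their exponents are optimal. The longer proofs are in the appendices.

### 1.1. Examples

Let $f(y|x;\theta)$ be a regression model. The following designs cover Examples 1–4 of [6].

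**Example 1** (Biased, case-control and stratified sampling). Here $\mathcal M$ is empty. On $\mathcal Y_s$, the kernel is the $s$th weight function, or $f$ times the indicator of the $s$th stratum.

**Example 2** (Missing data). Take $S=2$ and $k=f$, and let $\mathcal Y_1=\mathcal C$ and $\mathcal Y_2=\mathcal M$ be two copies of the response space.

**Example 3** (Two-phase sampling). With independent selection at the second phase, $S=1$. On $\mathcal C$, the kernel is $f$ times the selection probability. The set $\mathcal M$ lists what may be recorded about an unselected unit, for instance its stratum or its response. With fixed second-phase sample sizes, one adds a sample of stratum labels to Example 1.

## 2. The least favorable submodel

We begin in the general setting of [6]. An arbitrary multisample model has a least favorable submodel $p_s^*(z;\theta,q_\theta)$, meaning that its score at $\theta_0$ is the efficient score $\dot\ell^*$. We allow $q_\theta$ to be a differentiable curve in any normed space.

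Let $\dot\ell_1$ be the score of $p^*_s(z;\theta,q)$ for $\theta$, and $\dot\ell_2v$ its score for $q$ in the direction $v$; both are assumed square integrable. A superscript $c$ denotes centering within each sample. Write $E=\sum_sw_sE_{s,0}$, and let $\Pi$ be the projection onto the closed span of the functions $\dot\ell_2^cv$. Suppose that
$$
\Gamma(\theta,q)=\sum_sw_s\Big\{\int p_s^*(z;\theta,q)\,dz-E_{s,0}\log p_s^*(Z;\theta,q)\Big\}
$$
can be differentiated twice under the integral signs.

**Proposition 2.1.** *The following are equivalent:*

1. *$\dot\ell^*=\dot\ell_1^c-\Pi\dot\ell_1^c$;*
2. *the efficient information is $E(\dot\ell_1^c-\Pi\dot\ell_1^c)^{\otimes2}$;*
3. *the derivative of $\theta\mapsto\partial_q\Gamma(\theta,q_\theta)$ vanishes at $\theta_0$.*

**Proof.** The function $\dot\ell^*=\dot\ell_1+\dot\ell_2\dot q$ is centered, so it equals $\dot\ell^c_1+\dot\ell^c_2\dot q$. Hence $\dot\ell_1^c-\Pi\dot\ell_1^c=\dot\ell^*-\Pi\dot\ell^*$, and each of the first two statements says that $\Pi\dot\ell^*=0$. Since $\partial^2p/p-\partial^2\log p=(\partial\log p)^{\otimes2}$, the Hessian of $\Gamma$ at the true value is the second moment of the scores. The derivative in the third statement, in the direction $v$, is therefore $E(\dot\ell^*\dot\ell_2v)=E(\dot\ell^*\dot\ell_2^cv)$. ∎

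**Remark 2.1.** Conditions (3.2) and (3.3) of [6] make the two parts of $\partial_q\Gamma$ vanish separately along the whole curve. Thus Theorem 3.1 of [6] is a special case, and neither finite dimension nor non-singularity is needed.

We return to (1.1) and no longer assume that a least favorable curve exists. Let $\beta=(\theta,\tau_1,\dots,\tau_{S-1})$ and $\tau_S=0$. Put $k_\beta=\exp(\tau_s)k(\cdot\,;\theta)$ on $\mathcal Y_s$, and $Q_\beta=\int k_\beta\,d\mu$. The reparametrized log-likelihood is
$$
\ell_n^R(\beta,q)=\sum_{i\in V}\log\frac{k_\beta(Y_i,X_i)}{Q_\beta(X_i)-n^{-1}\sum_{j\in U}k_\beta(Y_j,X_i)/q_j}+\sum_{j\in U}\log q_j,\qquad q_j>0. \tag{2.1}
$$
It is set to $+\infty$ if a denominator is not positive. Define $\mathrm{pl}_n(\beta)=\inf_q\ell_n^R(\beta,q)$ and
$$
L_n(\beta,g)=\sum_{V}\log\{k_\beta(Y_i,X_i)g_i\}+\sum_{U}\log\sum_ig_ik_\beta(Y_j,X_i)-n\sum_Vg_iQ_\beta(X_i).
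$$
The next lemma is the Scott–Wild reduction, written as the convex duality familiar from mixture likelihoods [9].

**Lemma 2.1.** *Suppose that $\ell_n(\theta,\cdot)$ is finite and $0<Q_\beta(X_i)<\infty$ for $i\in V$. Then, up to terms free of the parameters,*
$$
\mathrm{pl}_n(\beta)=\max_gL_n(\beta,g),\qquad \sup_\tau\mathrm{pl}_n(\theta,\tau)=\sup_g\ell_n(\theta,g).
$$

**Proof.** The function $L_n(\beta,\cdot)$ is concave and tends to $-\infty$ at the boundary and at infinity, so it has a maximizer $\hat g$. Use $\log z\le\log q_j+z/q_j-1$ in the second sum and maximize over each $g_i$. This gives $L_n\le\ell_n^R-n-|V|\log n$. By the score equations for $\hat g$, equality holds at $\hat g$ with $q_j=\sum_i\hat g_ik_\beta(Y_j,X_i)$. Maximizing $L_n$ over $\tau$ and the scale of $g$ gives $\ell_n$ plus a constant. ∎

The optimal $q_j$ depends only on $Y_j$, so $q$ is finite-dimensional when $\mathcal M$ is finite. By the *Scott–Wild estimator* we mean a maximizer, possibly local, of $\mathrm{pl}_n$.

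## 3. Main result

Rescale $G_0$ and choose $\tau_0$ so that $\exp(\tau_{0s})\int Q_s(\cdot\,;\theta_0)dG_0=w_s$ for every $s$. Write $k_0=k_{\beta_0}$. Then $dP=k_0\,d\mu\,dG_0$ is the pooled law of $(Y,X)$, and $E$ is its expectation. Let
$$
\pi(x)=P(\delta=1\mid X=x),\qquad F=P(X\in\cdot\,,\delta=1),\qquad N=P(Y\in\cdot\,,\delta=0).
$$
The central object is the density ratio
$$
r=\frac{dP}{d(N\times F)}\quad\text{on }\mathcal M\times\mathcal X.
$$
It defines the operator $Tg=\int rg\,dF=E\{g(X)\mid Y\}$ from $L_2(F)$ to $L_2(N)$, with adjoint $T^*v=\int rv\,dN$. We have $T1=1$ and $T^*1=1/\pi-1$. The operator $T$ is bounded if $r\in L_2(N\times F)$ or if $\pi$ is bounded away from zero.

Because $w_s=n_s/n$, these objects depend on $n$. However, $P$, $\pi$ and $r$ differ from their limits by factors tending uniformly to one. Moment conditions, which we impose on the limits, therefore hold uniformly in $n$, and the functions $a,b,e,h$ below converge in $L_2$. We suppress this dependence.

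Our basic assumption is of Cramér type.

**(R)** On a closed ball $\Theta_0$ centered at $\theta_0$, the kernel is twice continuously differentiable in $\theta$, and the set $\{k>0\}$ does not depend on $\theta$. The following are finite:
$$
\iint\sup_{\Theta_0}|\partial_\theta^2k|\,d\mu\,dG_0,\qquad E\,\delta\sup_{\Theta_0}|\partial^2_\theta\log k|,\qquad E\frac{1+|\partial_\theta\log k(\theta_0)|^2}{\pi(X)}.
$$

Let $\dot\ell=\partial_\beta\log k_\beta$ at $\beta_0$, and put $a=E(\dot\ell\mid X,\delta=1)$ and $b=E(\dot\ell\mid Y)$ on $\mathcal M$. The true value of $q$ is $q_0=dN/d\mu$. In the population version of (2.1), the score for $\beta$ and the score along $q_0/(1-tv)$ are
$$
\dot\ell_1=\delta(\dot\ell-a),\qquad \dot\ell_2v=(1-\delta)v-\delta T^*v .
$$

**Theorem 3.1** (Efficient score in the reparametrized model). *Assume (R) and that $T$ is bounded. Put*
$$
e=(I+TT^*)^{-1}(b-Ta),\qquad\tilde\ell=\dot\ell_1+\dot\ell_2e,\qquad J=E\tilde\ell\tilde\ell^T.
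$$
*Then $J=E\dot\ell_1\dot\ell_1^T+\int(b-Ta)e^TdN$. The efficient score and information for $\theta$ are*
$$
\dot\ell^*=\tilde\ell_\theta-J_{\theta\tau}J_{\tau\tau}^-\tilde\ell_\tau,\qquad I^*=J_{\theta\theta}-J_{\theta\tau}J_{\tau\tau}^-J_{\tau\theta},
$$
*where $J_{\tau\tau}^-$ is the Moore–Penrose inverse.*

**Proof.** Put $h=-a-T^*e$. Then
$$
e=b+Th,\qquad a+h+T^*e=0,\qquad\tilde\ell=\delta(\dot\ell+h)+(1-\delta)e. \tag{3.1}
$$
Let $\mathcal Ag=\delta g+(1-\delta)Tg$ for $g\in L_2(F)$. By (3.1), $E(\tilde\ell\,\mathcal Ag)=\int(a+h+T^*e)g\,dF=0$. So $\tilde\ell$ is the residual of $\delta\dot\ell+(1-\delta)b$ after projection onto the range of $\mathcal A$. In particular $E\tilde\ell=0$, and
$$
J=E\,\delta\dot\ell\dot\ell^T+\int ha^TdF+\int eb^TdN. \tag{3.2}
$$
The stated formula for $J$ follows because $\dot\ell_1$ is orthogonal to every $\dot\ell_2v$.

The scores for $G$ are the centered versions of $\mathcal Ag$. The score for $\theta$ is the centered $\theta$-part of $\delta\dot\ell+(1-\delta)b$. Hence $\dot\ell^*$ is the residual of that $\theta$-part after projection onto the span of the range of $\mathcal A$ and the sample indicators. The first $S-1$ indicators form the $\tau$-part of $\dot\ell$, and $\mathcal A1=1$. Projecting in two stages gives the result. ∎

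**Remark 3.1.** This is the usual information-operator calculation [1, 12], expressed in the parameters of (2.1). With incomplete units, the projection formula of [6] is in general not valid for (2.1). If $S=1$ it returns $\dot\ell_1$, which is efficient only when $b=Ta$.

For the estimator we assume one of two conditions.

**(A)** $r\in L_2(N\times F)$.

**(B)** We have $\pi\ge\pi_0$ for some $\pi_0\in(0,1)$, and $k>0$ on $\mathcal M\times\mathcal X$. The functions
$$
\Omega=1+\sup_{\Theta_0}(|\partial_\theta\log k|+|\partial_\theta^2\log k|),\qquad
\Omega_0=1+\frac{\sup_{\Theta_0}\sum_s(|\partial_\theta Q_s|+|\partial^2_\theta Q_s|)}{\sum_sQ_s(\cdot\,;\theta_0)}
$$
have all moments under $P$ and under $N\times F$. Finally, $r\in L_p(N\times F)$ for some $p>p_0$, where
$$
p_0=\frac32+\frac1{2(\lambda_0-1)},\qquad\lambda_0=\sup\Big\{\lambda>2:3^{1-2/\lambda}<\frac{1+\pi_0}{1-\pi_0}\Big\}.
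$$

Note that $p_0<2$ always, and that $p_0=3/2$ when $\pi_0\ge1/2$. For global maximizers we also use a uniform version of (A).

**(A′)** Condition (A) holds and $\sup_{\Theta_0}|\partial_\theta k|/q_0\in L_2(N\times F)$. Also, $\int_{\mathcal C}k\,d\mu$ is bounded away from zero and $\int k\,d\mu$ is bounded, uniformly on $\mathcal X\times\Theta_0$.

**Theorem 3.2** (Efficiency of the Scott–Wild estimator). *Assume (R), and either (A) or (B). Let $\sum\tilde\ell$ denote the sum over all $n$ units.*

*(a) For every $K<\infty$, uniformly in $|t|\le K$,*
$$
\mathrm{pl}_n(\beta_0+n^{-1/2}t)-\mathrm{pl}_n(\beta_0)=t^Tn^{-1/2}\sum\tilde\ell-\tfrac12t^TJt+o_P(1).
$$

*(b) Let $J$ be non-singular. There are $K_n\to\infty$ such that a maximizer $\hat\beta$ of $\mathrm{pl}_n$ over $|\beta-\beta_0|\le K_nn^{-1/2}$ is interior with probability tending to one, and*
$$
n^{1/2}(\hat\theta-\theta_0)=(I^*)^{-1}n^{-1/2}\sum\dot\ell^*+o_P(1)\ \rightsquigarrow\ N\{0,(I^*)^{-1}\}. \tag{3.3}
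$$
*The likelihood ratio statistic for $\theta=\theta_0$, computed over this ball, converges in law to $\chi^2_m$.*

*(c) If $J$ is non-singular and (A′) holds, every consistent sequence of global maximizers of $\mathrm{pl}_n$ satisfies (3.3).*

**Proof.** Part (a) is proved in Appendix B under (A) and in Appendix C under (B).

For (b), let $K_n$ grow so slowly that (a) holds for $|t|\le K_n$. Since $E\tilde\ell=0$, we have $n^{-1/2}\sum\tilde\ell=O_P(1)$. Comparison with the quadratic gives $\hat\beta-\beta_0=J^{-1}n^{-1}\sum\tilde\ell+o_P(n^{-1/2})$. Block inversion and Theorem 3.1 give the expansion in (3.3). The same comparison under $\theta=\theta_0$ shows that the likelihood ratio statistic is $n^{-1}(\sum\dot\ell^*)^T(I^*)^{-1}\sum\dot\ell^*+o_P(1)$. As $\dot\ell^*$ is centered in each sample, the central limit theorem applies.

For (c), Appendix B shows that such a sequence is $n^{1/2}$-consistent, and the same comparison applies. ∎

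**Remark 3.2.** By (a), one Newton step from any $n^{1/2}$-consistent estimator of $\beta$ also gives (3.3). The step is computed from difference quotients of $\mathrm{pl}_n$ with spacing $n^{-1/2}$.

### 3.1. Examples (continued)

If $\mathcal M$ is empty or finite, then $\iint r^2\,dN\,dF\le E(1/\pi)\sum_y1/N\{y\}$, where the sum is over points of positive mass. Hence **(R) alone implies (A)**. This covers Example 1 and every two-phase design in which only a stratum label is kept for the unselected units.

Next consider Example 2, or Example 3 with the response recorded and the selection probability bounded away from zero. Then $r\le Cf(y|x;\theta_0)/f_0(y)$, where $f_0$ is the marginal density of the response. So (A) holds whenever $\int\sup_xf(y|x;\theta_0)\,d\mu<\infty$. The formula for $J$ in Theorem 3.1 shows that $J$ is non-singular whenever the full-data information is.

In these designs, take the normal linear model $Y=\theta_1+\theta_2^TX+\theta_3\epsilon$. We claim that **(R) and (B) hold for every covariate distribution with finite moments of all orders**. The derivative conditions hold because $\Omega$ and $\int\sup_{\Theta_0}|\partial^2_\theta f|\,dy$ are polynomially bounded, and $\Omega_0=1$.

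To check the condition on $r$, let $\nu_l$ be the probability that the true linear predictor lies in $[l,l+1)$. Let $f_l^+$ and $f_l^-$ be the supremum and infimum of the normal density over means in that interval. Then $f_0\ge\nu_lf_l^-$, and $\int(f_l^+)^p(f_l^-)^{1-p}dy$ is finite and free of $l$. Therefore
$$
\iint r^p\,dN\,dF\le C\sum_l\nu_l^{2-p}<\infty\qquad(1<p<2).
$$

## 4. Sharpness of the exponents

Both counterexamples are instances of Example 2, with any limiting sample proportions. Thus $\pi=w_1$ and $r=f/(w_1f_0)$. In both, (R) holds and $J$ is non-singular.

**Theorem 4.1.** *(a) Let $\varphi\ge0$ be non-decreasing, with $\varphi(t)=o(t^2)$ as $t\to\infty$. In the model $Y\sim N(X,\theta)$ with $\theta_0=1$, there is a $G_0$ with $\iint\varphi(r)\,dN\,dF<\infty$ for which no sequence of local maximizers of $\mathrm{pl}_n$ is consistent. There is also such a $G_0$ with $r\in L_p$ for all $p<2$.*

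*(b) For each $p<3/2$ there is a model with $k>0$, bounded $\Omega$ and $\Omega_0$, and $r\in L_p$, in which no sequence of local maximizers is $n^{1/2}$-consistent.*

**Proof.** In Example 2, $Q_\beta$ does not depend on $\theta$. If $L_n(\beta,g)$ is strictly increasing in $\theta$ on an interval for all $(\tau,g)$, then by Lemma 2.1 so is $\mathrm{pl}_n$.

(a) Let $\mathcal L$ be an infinite set of positive integers. Put mass $2^{-l}$ at $2^l$ for $l\in\mathcal L$, and any remaining mass at zero. At the atom $2^l$ we have $r\le2^l/w_1$, so
$$
\iint\varphi(r)\,dN\,dF\le C+\sum_{l\in\mathcal L}2^{-l}\sup_{1\le t\le2^l/w_1}\varphi(t)/t.
$$
The terms tend to zero, so the sum is finite for a sparse enough $\mathcal L$. For $\varphi(t)=t^p$ with $p<2$, it is finite when $\mathcal L$ contains every $l$.

Suppose $2^l\le n_1<2^{l+1}$ with $l\in\mathcal L$ large. With probability bounded away from zero, no complete unit has $X=2^l$, while some incomplete unit has $|Y_j-2^l|\le1$. This $Y_j$ is at distance at least $d=n_1/5$ from every observed $X_i$. Hence, for all $(\tau,g)$,
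$$
\partial_\theta L_n\ge-\frac n{2\theta}+\frac{d^2}{2\theta^2}.
$$
This is positive for $\theta<d^2/n$, and $d^2/n\to\infty$.

(b) Choose $\varsigma\in(1,2)$ with $p<2-1/\varsigma$, and let $\nu_y\propto y^{-\varsigma}$ be a probability on the positive integers. Take
$$
f(y|x;\theta)=(1-\theta)1\{y=x\}+\theta\nu_y,\qquad G_0=\nu .
$$
The functions $\Omega$ and $\Omega_0$ are bounded, and $r\in L_p$ because $\sum\nu_y^{2-p}<\infty$.

For a probability $g$ on the observed covariate values, put $f_g=(1-\theta)g+\theta\nu$. Let $M_y$ count the incomplete units with response $y$. These units contribute
$$
(1-\theta)^{-1}\Big\{\sum_yM_y\nu_y/f_g(y)-n_2\Big\} \tag{4.1}
$$
to $\partial_\theta L_n$. Let $\mathcal K=\{y:n\nu_y>1/100\}$ and $\mu_n=n_2\sum_{y\notin\mathcal K}\nu_y$. Then $\mu_n\asymp n^{1/\varsigma}$ and $|\mathcal K|\le C\mu_n$, with $C$ free of $\theta_0$.

Sum the inequality $M_y\nu_y/f_g\ge2(M_yn_2\nu_y)^{1/2}-n_2f_g$ over $\mathcal K$. This gives $\sum_{\mathcal K}M_y\nu_y/f_g\ge n_2-Z$, where
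$$
Z=\mu_n+\sum_{y\notin\mathcal K}M_y+\sum_{y\in\mathcal K}\{M_y^{1/2}-(n_2\nu_y)^{1/2}\}^2 .
$$
The variable $Z$ does not depend on $(\theta,g)$, and its mean is at most $(2+C)\mu_n$.

The number of incomplete responses outside $\mathcal K$ is $\mu_n\{1+o_P(1)\}$. The expected number of these that coincide with an observed $X_i$ is at most $\mu_n/100$. Each of the others contributes $1/\theta$ to the sum in (4.1). By Markov's inequality, for large $n$ and with probability at least $3/4$, the braces in (4.1) are at least
$$
\mu_n\{1/(2\theta)-10(2+C)\}\quad\text{for all }(\theta,g).
$$
Fix $\theta_0$ so small that this exceeds $\mu_n$ for $\theta\le2\theta_0$.

The complete units contribute $O_P(n^{1/2})+O(n|\theta-\theta_0|)$ to $\partial_\theta L_n$. So, for some $c>0$ and with probability at least $1/2$, $\mathrm{pl}_n$ is strictly increasing in $\theta$ on $|\theta-\theta_0|\le cn^{1/\varsigma-1}$. Since $1/\varsigma-1>-1/2$, the claim follows. ∎

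In (a), $\Omega$ has all moments under $P$. Thus the moment condition under $N\times F$ cannot be dropped from (B).

## 5. Discussion

Finite dimension of $q$ is not what makes the Scott–Wild method efficient. Under (R) it is enough that $T$ be a Hilbert–Schmidt operator, which is condition (A), and this is the weakest integrability condition on $r$ that works. The same $\chi^2$-information controls the convergence of smoothed empirical measures [4]. Under the moment conditions of (B), the critical exponent is $3/2$ for every $\pi_0\ge1/2$.

We have not determined the best exponent in (B) when $\pi_0<1/2$, nor settled the endpoint $p=3/2$. Sharpness is over classes of models, so an individual model may be efficient without satisfying (A) or (B). As in [11], consistency of a global maximizer must be checked separately.

## Appendix A. Bounds for random kernels

We identify functions of $x$ with their vectors of values over $V$, and functions of $y$ with their vectors over $U$. Vector norms are written $|\cdot|_p$, and function norms $\|\cdot\|_p$. The letter $C$ denotes a constant. For a kernel $f$ on $\mathcal M\times\mathcal X$, let $[f]$ be the matrix with entries $f(Y_j,X_i)/n$, and put
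$$
\rho(f)=[f]1-\int f\,dF,\qquad\gamma(f)=[f]^T1-\int f\,dN,
$$
$$
D(f)=\sum_{j,i}[f]_{ji}-\sum_U\int f\,dF-\sum_V\int f\,dN+n\iint f\,dN\,dF .
$$

**Lemma A.1.**

*(i) The means of $\sum|[f]_{ji}|$, $|\rho(f)|_1$, $|\gamma(f)|_1$ and $|D(f)|$ are at most $4n\|f\|_1$.*

*(ii) The means of $|\rho(f)|_2^2$ and $|\gamma(f)|_2^2$ are at most $2\|f\|_2^2$. The mean of $|D(f)|$ is at most $C\|f\|_2$.*

*(iii) If $f\in L_1$, then $|\rho(f)|_1+|\gamma(f)|_1=o_P(n)$. If $f\in L_{4/3}$, then $D(f)=o_P(n^{1/2})$. If $f\in L_2$, then $|\rho(f)|_\infty+|\gamma(f)|_\infty=o_P(1)$.*

**Proof.** The laws of the units sum to $nP$, and distinct units are independent. This gives (i).

For (ii), condition on a unit $j\in U$ from sample $s$. Then $\rho_j(f)$ has variance at most $n^{-1}\int f^2dF$. Its bias arises from the omission of unit $j$, and has square at most $(nn_s)^{-1}\int f^2dF$. Sum over $j$, and argue in the same way for $\gamma$.

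Let $\phi(z,z')=(1-\delta)\delta'f(y,x')$, so that $\phi(z,z)=0$. Let $\mathbb D_l$ be the point mass at unit $l$ minus its law. Then $nD(f)=\sum_{l,l'}(\mathbb D_l\times\mathbb D_{l'})\phi$. Off-diagonal terms from different unordered pairs are uncorrelated, so their sum has second moment at most $2n^2\|f\|_2^2$. The diagonal has mean absolute value at most $Cn\|f\|_1$.

For (iii), truncate $f$. In the first claim, use (ii) for the bounded part and (i) for the rest. In the third, use Hoeffding's inequality for the bounded part and (ii) for the rest. In the second, truncate at $\epsilon n^{3/2}$: the lower part has squared $L_2$ norm at most $C\epsilon^{2/3}n$, and the upper part has $L_1$ norm $o(n^{-1/2})$. ∎

We also use that a function in $L_t$ has sample maximum $o_P(n^{1/t})$.

## Appendix B. Proof of Theorem 3.2(a) under (A), and of (c)

Put $\Delta=\beta-\beta_0$, $r_\beta=rk_\beta/k_0$, $R_\beta=[r_\beta]$ and $R=[r]$. Let
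$$
c_\beta=\int_{\mathcal C}k_\beta\,d\mu\Big/\int_{\mathcal C}k_0\,d\mu,\qquad A_\beta=c_\beta+\int r_\beta\,dN .
$$
Substitute $g_i=(1+u_i)/\{n\int_{\mathcal C}k_0(y,X_i)\,d\mu\}$. Up to terms free of $(\beta,u)$, the function $L_n$ becomes
$$
L(\beta,u)=\sum_V\Big\{\log\frac{k_\beta}{k_0}+\log(1+u_i)-(1+u_i)A_\beta\Big\}+\sum_U\log\{R_\beta(1+u)\}_j. \tag{B.1}
$$
Let $\psi(x)=x-\log(1+x)$ and $\Psi(u)=\sum\psi(u_i)$. Define
$$
\xi_\beta=R_\beta1-1,\qquad \eta_\beta=R_\beta^T1-A_\beta+1=\gamma(r_\beta)-(c_\beta-1).
$$
A subscript $0$ refers to $\beta_0$. Then $L=\Lambda(\beta)+\Phi_\beta(u)-n$, where
$$
\Lambda(\beta)=\sum_V\{\log(k_\beta/k_0)+\eta_{\beta,i}\},\qquad\Phi_\beta(u)=\langle u,\eta_\beta\rangle-\Psi(u)-\Psi(\xi_\beta+R_\beta u).
$$
For $v<1$ we have $\psi(x)\ge vx-\psi(-v)$. Applying this twice gives
$$
\sup_u\Phi_\beta(u)\le\Psi(R_\beta^Tv-\eta_\beta)+\Psi(-v)-\langle v,\xi_\beta\rangle \tag{B.2}
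$$
for every vector $v$ such that the right side is defined.

**Step 1: the term $\Lambda$.** By (R), $\bar r=\sup_\beta|\partial^2_\beta r_\beta|$ and $\bar c=\sup_\beta|\partial_\beta^2c_\beta|$ are integrable, the suprema being over a neighborhood of $\beta_0$. Hölder's inequality gives
$$
\iint|r\dot\ell|^{4/3}\le\Big(\iint r^2\Big)^{1/3}\Big(\iint r|\dot\ell|^2\Big)^{2/3}<\infty .
$$
Lemma A.1(iii) and dominated convergence now yield
$$
\partial\Lambda(\beta_0)=\sum_V(\dot\ell-a)+\sum_Ub-n\int b\,dN+o_P(n^{1/2}),\qquad n^{-1}\partial^2\Lambda(\beta)=-E\,\delta\dot\ell\dot\ell^T+o_P(1). \tag{B.3}
$$
The second statement is uniform on any shrinking neighborhood of $\beta_0$.

**Step 2: the data of $\Phi_\beta$.** In Steps 2–4 all bounds are uniform in $|\Delta|\le Kn^{-1/2}$. By Lemma A.1, $\xi_0=\rho(r)$ and $\eta_0=\gamma(r)$ have Euclidean norm $O_P(1)$ and maximum norm $o_P(1)$. The operator norm $\|R\|$ is at most the Frobenius norm, which is $O_P(1)$.

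For $f\in L_1$, the vectors $[f]1$ and $[f]^T1$ have sum norm $O_P(n)$ and maximum norm $o_P(n)$, hence Euclidean norm $o_P(n)$. With $f=r^2$, this shows that the rows and columns of $R$ have Euclidean norm $o_P(1)$, uniformly. With $f=\bar r$, it makes the second-order Taylor remainders of $\xi_\beta$ and $\eta_\beta$ negligible in Euclidean norm. The terms $\int\bar r\,dN$ and $\bar c$ are treated in the same way.

With probability tending to one, $R1\le2$ and $R^T1\le1/\pi$. On this event, the Cauchy–Schwarz inequality bounds $|\rho(rg)|_2^2+|\gamma(rg)|_2^2$ by a variable with mean at most $10n\iint rg^2/\pi$. For bounded $g$ the same expression is $O_P(1)$. Truncation and (R) show that it is $o_P(n)$ when $g$ is $|\dot\ell|$ or a component of $\dot\ell$.

Since $\int r|\dot\ell|\,dF$ and $\int r|\dot\ell|\,dN$ are square integrable, the absolute row and column sums of $R_\beta-R$ are uniformly $o_P(1)$. Schur's test bounds the operator norm by the largest of these sums. Altogether,
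$$
|\xi_\beta-\xi_0-\Delta^Tb|_2+|\eta_\beta-\eta_0+\Delta^Ta|_2+\|R_\beta-R\|=o_P(1). \tag{B.4}
$$
Thus the bounds stated above for $\xi_0,\eta_0,R$ also hold for $\xi_\beta,\eta_\beta,R_\beta$.

**Step 3: matching primal and dual bounds.** Let $(u_\beta,v_\beta)$ solve
$$
u+R_\beta^Tv=\eta_\beta,\qquad v-R_\beta u=\xi_\beta. \tag{B.5}
$$
The matrix of this system is the identity plus a skew-symmetric matrix, so its inverse has norm at most one. Hence $|u_\beta|_2$ and $|v_\beta|_2$ are $O_P(1)$. By (B.5) and the row and column bounds, $|u_\beta|_\infty$ and $|v_\beta|_\infty$ are $o_P(1)$.

Bound $\sup\Phi_\beta$ below by $\Phi_\beta(u_\beta)$, and above by (B.2) with $v=v_\beta$. We have $|\psi(x)-x^2/2|\le|x|^3$ for $|x|\le1/2$. Also $|u_\beta|_2^2+|v_\beta|_2^2=\langle u_\beta,\eta_\beta\rangle+\langle v_\beta,\xi_\beta\rangle$. Both bounds therefore give
$$
\sup\Phi_\beta=\tfrac12\{\langle u_\beta,\eta_\beta\rangle-\langle v_\beta,\xi_\beta\rangle\}+o_P(1). \tag{B.6}
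$$

**Step 4: the expansion.** We have
$$
|Rh-Th|_2+|R^Te-T^*e|_2=o_P(n^{1/2}),
$$
$$
\langle h,\eta_0\rangle=\sum_UTh-n\int Th\,dN+o_P(n^{1/2}),\qquad
\langle e,\xi_0\rangle=\sum_VT^*e-n\int T^*e\,dF+o_P(n^{1/2}).
$$
For bounded $h$ and $e$ these follow from Lemma A.1(ii). They extend by $L_2$ approximation, since $\|R\|$, $|\xi_0|_2$ and $|\eta_0|_2$ are $O_P(1)$ and $T$ is bounded.

Write $\mathsf h=\Delta^Th$, and define $\mathsf e,\mathsf a,\mathsf b$ likewise. By (3.1), $\mathsf h+R^T\mathsf e=-\mathsf a$ and $\mathsf e-R\mathsf h=\mathsf b$, up to $o_P(1)$ in Euclidean norm. By (B.4) and (B.5), $u_\beta=u_0+\mathsf h$ and $v_\beta=v_0+\mathsf e$ to the same accuracy. It also follows that
$$
-\langle u_0,\mathsf a\rangle-\langle v_0,\mathsf b\rangle=\langle\mathsf h,\eta_0\rangle-\langle\mathsf e,\xi_0\rangle+o_P(1).
$$
Substitution in (B.6) gives
$$
\sup\Phi_\beta-\sup\Phi_{\beta_0}=\langle\mathsf h,\eta_0\rangle-\langle\mathsf e,\xi_0\rangle-\tfrac12\{\langle\mathsf h,\mathsf a\rangle+\langle\mathsf e,\mathsf b\rangle\}+o_P(1).
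$$
Add the expansion of $\Lambda$ from (B.3). By (3.1) and $\int T^*e\,dF=\int e\,dN$, the linear terms sum to $\Delta^T\sum\tilde\ell$. By (3.2), the quadratic terms sum to $-n\Delta^TJ\Delta/2+o_P(1)$. This proves (a).

**Step 5: the rate in (c).** Assume (A′), and let $|\Delta|\le\epsilon_n\to0$. The function $\hat r=\sup_\beta|\partial r_\beta|$ is in $L_2(N\times F)$.

We use the following maximal inequality [16, Theorems 2.7.11, 2.14.2 and 2.14.5]. Let functions $f_\beta$ be indexed by a Euclidean ball of radius $\epsilon$, vanish at its center, and be Lipschitz in $\beta$ with envelope $H$. Then the supremum of their empirical process has second moment at most $C\epsilon^2\|H\|_2^2$. Apply this within each sample, conditionally on unit $i$, and sum over $i$. We obtain $\sup_\beta|\gamma(r_\beta-r)|_2=o_P(1)$. In particular $|\gamma(r_\beta)|_\infty=o_P(1)$, and the column sums of $R_\beta$ are bounded.

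Take a bounded approximation $\bar e$ to $e$. Put $v=\Delta^T\bar e$, $\zeta=\eta_\beta-R_\beta^Tv$ and $\check h=-a-T^*\bar e$. Then $\zeta=1-c_\beta+o_P(1)$ uniformly. By (A′), the coordinates of $\zeta$ lie in a fixed compact subset of $(-\infty,1)$ with probability tending to one. Moreover,
$$
|\zeta-\Delta^T\check h|_2+|\xi_\beta-\Delta^Tb|_2\le O_P(1)+o_P(n^{1/2}|\Delta|).
$$
This follows by dominated convergence in $L_2$. The difference quotients of $r_\beta$ are dominated by $\hat r$. Since $c_\beta$ is bounded, $|c_\beta-1-\Delta^Ta|/|\Delta|$ is dominated by $C\bar c^{1/2}+|a|$.

On the compact set, $\psi(-x)\le Cx^2$, and $\psi(-x)\sim x^2/2$ at zero. For each $\epsilon>0$, the coordinates with $|\zeta_i|>\epsilon$ contribute $O_P(1)+o_P(n|\Delta|^2)$ to $|\zeta|_2^2$. Hence (B.2) and (B.3) give
$$
\mathrm{pl}_n(\beta)-\mathrm{pl}_n(\beta_0)\le-\tfrac n2\Delta^T\bar J\Delta+o_P(n|\Delta|^2)+O_P(1+n^{1/2}|\Delta|),
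$$
where
$$
\bar J=E\,\delta\dot\ell\dot\ell^T-\int\check h\check h^TdF+\int(\bar eb^T+b\bar e^T-\bar e\bar e^T)\,dN.
$$
By (3.1) and (3.2), $\bar J=J$ when $\bar e=e$. So $\bar J$ is positive definite for $\bar e$ close to $e$. A consistent maximizer makes the left side non-negative, and is therefore $n^{1/2}$-consistent. ∎

## Appendix C. Proof of Theorem 3.2(a) under (B)

We keep the notation of (B.1), and may assume $p<2$. Choose $\lambda\in(2,\lambda_0)$ so that, with $\alpha=1/\{2(\lambda-1)\}$,
$$
2-p<\tfrac12-\alpha=\alpha(\lambda-2).
$$
Put $\kappa=n^{2-p}$. Then $\kappa n^{\alpha-1/2}$ and $\kappa n^{-\alpha(\lambda-2)}$ are negative powers of $n$. All bounds below are uniform in $|\Delta|\le Kn^{-1/2}$.

**Step 1: $h\in L_\lambda(F)$.** We use an interpolation argument in the manner of Meyers [10]. Let $B=1/\pi_0-1$. The operator $T^*T$ is positive semidefinite, and has norm at most $B$ on both $L_2$ and $L_\infty$. Write $I+T^*T=(1+B/2)(I+W)$. The norm of $W$ is at most $B/(2+B)$ on $L_2$, and at most three times this on $L_\infty$.

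By the Riesz–Thorin theorem, its norm on $L_\lambda$ is at most $3^{1-2/\lambda}(1-\pi_0)/(1+\pi_0)<1$. Now $(I+T^*T)h=-a-T^*b$, and the right side has all moments by Jensen's inequality. The Neumann series gives the claim.

**Step 2: small vectors.** Write $X\preceq Y$ if $X=O_P(n^\epsilon Y)$ for every $\epsilon>0$. Call a random vector $u$ *small* if $\sum\min(u_i^2,|u_i|)\preceq\kappa$. Equivalently, $u=u'+u''$ with $|u'|_2^2+|u''|_1\preceq\kappa$. This decomposition gives three facts.

- **(S1)** Smallness is preserved by sums, by coordinatewise domination, and by matrices whose absolute row and column sums are $\preceq1$.
- **(S2)** The number of coordinates of a small vector exceeding $1/2$ in modulus is $\preceq\kappa$. Its absolute sum over any set of size $\preceq\kappa$ is $\preceq\kappa$.
- **(S3)** If $u$ is small, then $|\langle u,v\rangle|\preceq\kappa^{1/2}|v|_2+\kappa|v|_\infty$. This is $\preceq\kappa$ if $v$ is small and $|v|_\infty\preceq1$.

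Enlarge $\Omega$ on $\mathcal M\times\mathcal X$ by adding $|b|$. The sample maxima of $\Omega(Y_j,X_i)$, $\Omega_0$, $|a|$ and $\int r\Omega\,dN$ are $\preceq1$, because these functions have all moments.

Put $r'=r1\{r\le n/\log^2n\}$, $r''=r-r'$ and $R'=[r']$. Hölder's inequality gives
$$
\|r'\Omega\|_2^2+n\|r''\Omega\|_1\preceq\kappa .
$$
Let $|f|\le C\Omega$. By Lemma A.1, $\rho(r'f)$ and $\gamma(r'f)$ are small, and $|D(r'f)|\preceq\kappa$. The vectors $[r''f]1$, $[r''f]^T1$, $\int r''f\,dF$ and $\int r''f\,dN$ have sum norm $\preceq\kappa$. In particular, $\xi_0$ and $\eta_0$ are small. The set $U_0$ of non-zero rows of $[r'']$ has size $\preceq\kappa$.

The entries of $R'$ are at most $1/\log^2n$, and its row and column sums have conditional variance at most $C/\log^2n$. Bernstein's inequality gives
$$
|\rho(r')|_\infty+|\gamma(r')|_\infty=o_P(1). \tag{C.1}
$$
So $R'$ has bounded row and column sums.

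**Step 3: the maximizer $u$ of $L(\beta,\cdot)$ is small.** The entries of $R_\beta$ and $A_\beta$ differ from those at $\beta_0$ by relative errors $\preceq n^{-1/2}$. Hence $\xi=\xi_\beta$ and $\eta_\beta$ are small. With $z=\xi+R_\beta u$, the score equations are
$$
\frac1{1+u_i}-A_\beta(X_i)+\sum_j\frac{R_{\beta,ji}}{1+z_j}=0. \tag{C.2}
$$
They imply $1+u_i\ge1/A_\beta(X_i)\ge\pi_0/2$, with probability tending to one.

Let $U_1=U_0\cup\{j:|\xi_j|>1/2\}$, and put $\eta'_i=\eta_{\beta,i}-\sum_{j\in U_1}R_{\beta,ji}$. By (S2), $|U_1|\preceq\kappa$ and $\eta'$ is small. By (C.1), $-C\le\eta_i'\le1/4$ for all $i$, with probability tending to one. Multiply (C.2) by $u_i$ and sum:
$$
\sum_i\frac{u_i^2}{1+u_i}=\langle u,\eta'\rangle-\sum_{j\notin U_1}\frac{z_j(z_j-\xi_j)}{1+z_j}+\sum_{j\in U_1}\frac{z_j-\xi_j}{1+z_j}.
$$
The last sum is at most $|U_1|$. For $j\notin U_1$ we have $1+z_j\ge\pi_0/4$, so the middle term is at most $\sum_{j\notin U_1}\xi_j^2/\pi_0$. Separating the cases $u_i\le1$ and $u_i>1$ gives $u_i\eta'_i\le u_i^2/\{2(1+u_i)\}+\eta_i'^2$. Therefore $\sum u_i^2/(1+u_i)\preceq\kappa$, and $u$ is small.

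**Step 4: reduction to two derivatives.** We use the two-sided comparison of Murphy and van der Vaart [11]. Let $\bar h=h1\{|h|\le n^\alpha\}$, so that $\|h-\bar h\|_2^2\le Cn^{-\alpha(\lambda-2)}$. Put
$$
\tilde L(\beta,u)=L\{\beta,(1+u)\exp(\Delta^T\bar h)-1\}.
$$
Its maximum over $u$ is that of $L$. Its maximizer is small, because $|\Delta^T\bar h|_2=O_P(1)$ and $|\Delta^T\bar h|_\infty\to0$. We show that for small $u$,
$$
\partial_\beta\tilde L(\beta_0,u)=\sum\tilde\ell+o_P(n^{1/2}),\qquad\partial_\beta^2\tilde L(\beta,u)=-nJ+o_P(n). \tag{C.3}
$$
The bounds will depend on $u$ only through $\sum\min(u_i^2,|u_i|)$. Evaluating $\tilde L(\beta,u)-\tilde L(\beta_0,u)$ at the maximizers for $\beta_0$ and for $\beta$ then gives the lower and upper bounds in (a).

**Step 5: the first derivative.** Put
$$
\sigma=\dot\ell+\bar h,\qquad\bar e=b+T\bar h,\qquad\varepsilon=\sigma-\bar e,\qquad d=a+\bar h+T^*\bar e=(I+T^*T)(\bar h-h).
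$$
Then $\int r\varepsilon\,dF=0$ and $|\varepsilon|\le Cn^\alpha\Omega$ on $\mathcal M\times\mathcal X$. Let $z=R(1+u)-1$ and $\omega_{ji}=R_{ji}(1+u_i)/(1+z_j)$, so that each row of $\omega$ sums to one. Differentiating (B.1) gives
$$
\partial_\beta\tilde L(\beta_0,u)=\Big\{\sum_V(\sigma-d)+\sum_U\bar e\Big\}-\langle u,d\rangle+\Big\{\sum_{j,i}\omega_{ji}\varepsilon_{ji}-\Big\langle1+u,\int r\varepsilon\,dN\Big\rangle\Big\}.
$$
The first braces sum a function with $P$-mean zero whose $L_2$ distance from $\tilde\ell$ tends to zero. They equal $\sum\tilde\ell+o_P(n^{1/2})$. By (S3),
$$
|\langle u,d\rangle|\preceq\{\kappa n^{1-\alpha(\lambda-2)}\}^{1/2}+\kappa n^\alpha,
$$
so this term is $o_P(n^{1/2})$.

For the last braces, note that $z'=R'(1+u)-1$ is small and equals $z$ outside $U_0$. Hence $U_2=U_0\cup\{j:|z'_j|>1/2\}$ has size $\preceq\kappa$. Let
$$
\nu=[r'\varepsilon](1+u)=\rho(r'\varepsilon)-\int r''\varepsilon\,dF+[r'\varepsilon]u .
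$$
Then $n^{-\alpha}\nu$ is small. The row sum $\sum_i\omega_{ji}\varepsilon_{ji}$ is always $\preceq n^\alpha$, and equals $\nu_j/(1+z_j)$ outside $U_2$. By (S2) and (S3), $\sum_{j,i}\omega_{ji}\varepsilon_{ji}$ differs from $\sum_j\nu_j$ by $\preceq\kappa n^\alpha$.

To that accuracy, the last braces equal $\langle1+u,\chi\rangle$, where $\chi=\gamma(r'\varepsilon)-\int r''\varepsilon\,dN$. The vector $n^{-\alpha}\chi$ is small and has maximum norm $\preceq1$, so $|\langle u,\chi\rangle|\preceq\kappa n^\alpha$. Finally,
$$
\langle1,\chi\rangle=D(r'\varepsilon)-\sum_U\int r''\varepsilon\,dF+n\iint r''\varepsilon-\sum_V\int r''\varepsilon\,dN,
$$
which is also $\preceq\kappa n^\alpha$. This proves the first half of (C.3).

**Step 6: the second derivative.** Let $\sigma_\beta=\partial\log k_\beta+\bar h$ and $\ddot\ell_\beta=\partial^2\log k_\beta$. Let $\omega^\beta_{ji}$ be proportional to $R_{\beta,ji}(1+u_i)\exp(\Delta^T\bar h_i)$, with row sums one. Then
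$$
\partial^2_\beta\tilde L=\sum_V\ddot\ell_\beta-\sum_V(1+u_i)\,\partial^2\{A_\beta\exp(\Delta^T\bar h)\}+\sum_{j,i}\omega^\beta_{ji}(\ddot\ell_\beta+\sigma_\beta^{\otimes2})-\sum_j\Big(\sum_i\omega_{ji}^\beta\sigma_\beta\Big)^{\otimes2}.
$$
Uniformly in the indices, $\omega^\beta=\omega\{1+o_P(1)\}$ and $|\sigma_\beta-\sigma|\preceq n^{-1/2}$.

The vector $t_i=\sum_j|\omega_{ji}-R_{ji}|$ is small. Indeed, the rows in $U_2$ contribute total mass $\preceq\kappa$, and in the other rows $|\omega_{ji}-R_{ji}|\le2R'_{ji}(|u_i|+|z'_j|)$. By (S3),
$$
\langle t+|u|,\,1+|\bar h|^2\rangle\preceq\kappa^{1/2}n^{1/2+\alpha}+\kappa n^{2\alpha},
$$
and the right side is smaller than $n$ by a power of $n$. So in the second and third terms we may replace $u$ by $0$ and $\omega^\beta$ by $R$, at a cost of $o_P(n)$.

By Step 5, the vector with coordinates $\sum_i\omega_{ji}\sigma_{ji}-\bar e_j$ has squared norm $\preceq\kappa n^{2\alpha}$. So in the fourth term the inner sum may be replaced by $\bar e_j$.

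The law of large numbers, Lemma A.1 and dominated convergence now apply. With $\Sigma=\ddot\ell_{\beta_0}+(\dot\ell+h)^{\otimes2}$,
$$
n^{-1}\partial_\beta^2\tilde L=E\,\delta\ddot\ell_{\beta_0}-E\Sigma+E(1-\delta)\Sigma-\int ee^TdN+o_P(1).
$$
By (3.1), the right side is $-J+o_P(1)$. This completes (C.3) and the proof. ∎
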